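\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Sharp lower bounds for additive averages]{Sharp lower bounds for additive averages of multiplicative correlation sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Donoso, Le, Moreira and Sun proved that correlation sequences of multiplicative systems have positive additive averages. We study how small these averages can be. Along a monomial of degree zero in $k$ variables, the average of $\mu(A\cap T_r^{-1}A)$ is at least $\mu(A)^k$ in every system. For other degrees, and for multiple correlations, there is no uniform bound. For ergodic systems with $m$ points we find the optimal constant for all large $m$, and we show that the optimal bound uniform in the length of the average is $m^{-m+o(m)}$. This determines, on the logarithmic scale, both constants in a theorem of Granville and Soundararajan on $m$-th power residues.
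\end{abstract}

\maketitle

\section{Introduction and results}

How few of the integers up to a large number $N$ can be $m$-th power residues modulo a prime? Granville and Soundararajan \cite{GS} showed that the least possible proportion is $0.1715\ldots$ for $m=2$ and is positive for every $m$. They left its size open for $m\geq3$. This is a question about recurrence: the residues are the return times of an action of $(\N,\times)$ on a finite set, and they are being counted with additive density.

Donoso, Le, Moreira and Sun \cite{DLMS}, motivated by work of Frantzikinakis and Host \cite{FH}, studied such counts for arbitrary actions. By a \emph{system} $(X,\mu,T)$ we mean a probability space with a measure preserving action $(T_r)$ of $(\Q^{>0},\times)$. Actions of $(\N,\times)$ are covered by passing to the invertible extension. For a measurable set $A$ and $\ell\in\N$ put
\[
C_\ell(r)=\mu\big(A\cap T_r^{-1}A\cap\dots\cap T_{r^\ell}^{-1}A\big).
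\]
A \emph{monomial} is a function $f(n_1,\dots,n_k)=n_1^{a_1}\cdots n_k^{a_k}$ with non-zero integer exponents, and its \emph{degree} is $a_1+\dots+a_k$. We write $[N]=\{1,\dots,N\}$ and use $\E$ for averages over finite sets.

\begin{theorem}[{\cite[Theorems 1.3, 1.4 and Section 5]{DLMS}}]\label{thm:dlms}
Suppose that $\mu(A)>0$. For every $\ell$, every subsemigroup $G$ of $(\N,\times)$ and every monomial $f$ in $k$ variables,
\[
\limsup_{N\to\infty}\E_{n\in G\cap[N]}C_\ell(n)>0
\qquad\text{and}\qquad
\liminf_{N\to\infty}\E_{n\in[N]^k}C_\ell(f(n))>0.
\]
\end{theorem}

The second assertion is proved in \cite{DLMS} for a wider class of parametrizations of semigroups. Later work established recurrence along other sets, including Pythagorean ratios \cite{FKM}, M\"obius transformations \cite{CMT,LT}, and certain Piatetski-Shapiro and nil-Bohr sets \cite{Leung}. Convergence of multiple averages is studied in \cite{CKT}.

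The lower bounds in Theorem \ref{thm:dlms} come from syndeticity and depend on the whole system. The method of \cite{FKM,Leung} gives $C_1>\mu(A)^2-\epsilon$ on a set of positive density, but this density also depends on the system. Averages along multiplicative F{\o}lner sequences, in contrast, are bounded below in terms of $\mu(A)$ and $\ell$ alone. Our aim is to decide when Theorem \ref{thm:dlms} has a uniform version, and to find the right bounds.

\subsection{Uniform lower bounds for additive averages}

Our first result is an explicit polynomial bound.

\begin{theorem}\label{thm:power}
Let $f$ be a monomial of degree $d$ in $k$ variables, let $m\in\N$, and let $(X,\mu,T)$ be a system with $T_n^{dm}=\mathrm{id}$ for all $n$. Then for every measurable $A$ the following limit exists, and
\[
\lim_{N\to\infty}\E_{n\in[N]^k}\mu(A\cap T_{f(n)}^{-1}A)\geq\mu(A)^{km}.
\]
In particular:
\begin{enumerate}
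\item if $d=0$, the limit is at least $\mu(A)^k$ in \emph{every} system;
\item if $T_n^m=\mathrm{id}$ for all $n$, then $\lim_{N}\E_{n\in[N]}\mu(A\cap T_n^{-1}A)\geq\mu(A)^m$.
\end{enumerate}
\end{theorem}

For $f=n_1/n_2$ the bound follows from the Cauchy--Schwarz inequality. The first new case of (1) reads
\[
\lim_{N\to\infty}\E_{a,b,c\in[N]}\mu(T_{ab}^{-1}A\cap T_{c^2}^{-1}A)\geq\mu(A)^3 .
\]
The exponents in (1) and (2) are optimal up to an absolute constant factor (Remark \ref{rem:sharp}). Moreover, (1) covers the whole range in which a uniform bound exists.

\begin{theorem}\label{thm:range}
For a monomial $f$ and $\ell\in\N$, the following are equivalent.
\begin{enumerate}
\item For every $\alpha>0$ there is $\delta>0$ such that $\liminf_N\E_{n\in[N]^k}C_\ell(f(n))\geq\delta$ for all systems and all $A$ with $\mu(A)\geq\alpha$.
\item $\ell=1$ and $f$ has degree zero.
\end{enumerate}
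\end{theorem}

It is shown in \cite{DLMS} that the $\limsup$ in Theorem \ref{thm:dlms} can be replaced by $\liminf$ when $G$ has positive lower density. A short addition to that argument gives the exact condition.

\begin{proposition}\label{prop:doubling}
Let $G$ be a subsemigroup of $(\N,\times)$ and $\ell\in\N$. The inequality $\liminf_N\E_{n\in G\cap[N]}C_\ell(n)>0$ holds for all systems and all $A$ of positive measure if and only if $\liminf_N|G\cap[1,N/2]|/|G\cap[N]|>0$.
\end{proposition}

\subsection{Finite systems and applications to number theory}

By Theorem \ref{thm:range}, a lower bound for the basic average $\E_{n\in[N]}C_\ell(n)$ must involve the system. For finite systems we find the best bound in terms of the number of points. Put
\[
\kappa_m=\inf_{\beta\geq0}\ e^{-\beta}\sum_{j\geq0}\frac{\beta^{jm}}{(jm)!}.
\]
We shall see that $\kappa_m=e^{-m/e+O(\log m)}$.

\begin{theorem}\label{thm:finite}
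Let $m$ be sufficiently large. For every ergodic system with $m$ points, every $A$ and every $\ell$,
\[
\lim_{N\to\infty}\E_{n\in[N]}C_\ell(n)\geq\kappa_m\,\mu(A).
\]
For each $\ell$, the constant $\kappa_m$ cannot be increased.
\end{theorem}

The answer changes if the system may vary with $N$.

\begin{theorem}\label{thm:uniform}
Let $\epsilon>0$, $m\geq m_0(\epsilon)$ and $N\geq N_0(m,\epsilon)$. For every ergodic system with $m$ points, every $A$ and every $\ell$,
\[
\E_{n\in[N]}C_\ell(n)\geq m^{-(1+\epsilon)m}\mu(A).
\]
This is false with $1-\epsilon$ in place of $1+\epsilon$.
\end{theorem}

To return to power residues, let
\[
\gamma_m=\liminf_{N\to\infty}\ \inf_g\frac1N\sum_{n\leq N,\ g(n)=1}1,
\qquad
\gamma_m'=\liminf_{N\to\infty}\ \inf_g\frac1{\log N}\sum_{n\leq N,\ g(n)=1}\frac1n,
\]
where $g$ runs over completely multiplicative functions with $g^m=1$. The closest earlier result is \cite[Theorem 2]{GS}, which is phrased in terms of residues. It gives
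\[
0<\gamma_m\leq\rho(m)=m^{-m+o(m)},\qquad 2^{1-m}\leq\gamma_m'\leq\kappa_m,
\]
where $\rho$ is Dickman's function. The examples behind these upper bounds also give the sharpness in Theorems \ref{thm:finite} and \ref{thm:uniform}. Our contribution is the matching lower bounds.

\begin{corollary}\label{cor:gs}
As $m\to\infty$ we have $\gamma_m=m^{-m+o(m)}$ and $\gamma_m'=e^{-m/e+O(\log m)}$. In particular, if $N$ is large in terms of $m$, at least $m^{-m-o(m)}N$ of the integers up to $N$ are $m$-th powers modulo any given prime.
\end{corollary}

\subsection*{Organization of the paper}
Section \ref{sec:background} recalls some standard facts. Section \ref{sec:monomials} contains the proofs of Theorems \ref{thm:power} and \ref{thm:range} and of Proposition \ref{prop:doubling}. Theorem \ref{thm:finite} is proved in Section \ref{sec:finite}, and Theorem \ref{thm:uniform} and Corollary \ref{cor:gs} in Section \ref{sec:uniform}. Section \ref{sec:open} lists what remains open.

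\section{Background}\label{sec:background}

\subsection*{Notations}
The letter $p$ denotes a prime. We write $|E|$ for the cardinality of a finite set and for the Lebesgue measure of a subset of $\R$. Probability and expectation are denoted by $\PP$ and $\EE$.

\subsection{Mean values of multiplicative functions}
Let $\M$ be the compact group of characters of $(\Q^{>0},\times)$. By the spectral theorem, each set $A$ in a system has a finite measure $\sigma$ on $\M$ with $C_1(r)=\int\chi(r)\,d\sigma(\chi)$.

A completely multiplicative function $g$ with $|g|\leq1$ \emph{pretends to be} $n^{it}$ if $\sum_p(1-\operatorname{Re}g(p)p^{-it})/p<\infty$. This happens for at most one real $t$. The characters for which it happens form a subgroup $\M_0$ of $\M$, on which $t$ is a homomorphism. In particular $t=0$ for characters of finite order.

\begin{theorem}[Hal\'asz, see {\cite[Chapter III.4]{Ten}}]\label{thm:halasz}
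Let $g$ be completely multiplicative with $|g|\leq1$. If $g$ pretends to be $n^{it}$, then
\[
\E_{n\in[N]}g(n)=\frac{N^{it}}{1+it}\prod_{p\leq N}\frac{1-1/p}{1-g(p)p^{-1-it}}+o(1).
\]
If there is no such $t$, then $\E_{n\in[N]}g(n)\to0$.
\end{theorem}

\subsection{Compound Poisson variables}\label{sec:poisson}
Let $\Gamma$ be a finite abelian group and $\nu$ a finite measure on $\Gamma\setminus\{0\}$. The \emph{compound Poisson variable with jump measure} $\nu$ is $\sum_g\xi_gg$, where the $\xi_g$ are independent Poisson variables with means $\nu(g)$.

Let $c_y$ be the random integer that equals $c$ with probability $c^{-1}\prod_{p\leq y}(1-1/p)$, for each $c$ without prime factors larger than $y$. For $\chi\in\M$,
\begin{equation}\label{eq:euler}
\EE\chi(c_y)=\prod_{p\leq y}\frac{1-1/p}{1-\chi(p)/p}
=\exp\Big(\sum_{p\leq y}\sum_{j\geq1}\frac{\chi(p^j)-1}{jp^j}\Big).
\end{equation}
Hence $\Phi(c_y)$ is compound Poisson for every homomorphism $\Phi\colon\Q^{>0}\to\Gamma$. By Theorem \ref{thm:halasz}, the distribution of $\Phi(n)$, $n\in[N]$, converges as $N\to\infty$, and it has the same limit as the distribution of $\Phi(c_y)$ as $y\to\infty$.

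For a finite set $\mathcal P$ of primes let $\Omega_{\mathcal P}=\sum_{p\in\mathcal P}v_p$, where $v_p$ is the $p$-adic valuation. Let $\min\mathcal P\to\infty$ and $\sum_{p\in\mathcal P}1/p\to\beta$. Then the limiting distribution of $\Omega_{\mathcal P}(n)$ tends to the Poisson distribution with mean $\beta$. We refer to this as taking $\mathcal P$ \emph{of mass} $\beta$.

\subsection{A parametrization of the primes}\label{sec:primes}
For $u>0$ let $P(u)$ be the $\lceil e^u/(2u)\rceil$-th prime. By the prime number theorem, $P(u)\sim e^u/2$. For large $u$, the set of large $u'$ with $P(u')=P(u)$ is an interval of length $O(ue^{-u})$.

\section{Averages along monomials and semigroups}\label{sec:monomials}

\subsection{An inequality for closed cycles}
The next lemma is the source of the bound in Theorem \ref{thm:power}. It is a same-set hitting inequality in the sense of \cite{HHM}. Differentiating a small power along a Markov semigroup is familiar from reverse hypercontractivity \cite{MOS}. Here the semigroup is not reversible, and we run it together with its adjoint.

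\begin{lemma}\label{lem:cycle}
Let $K\geq2$. Let $L$ be a finite linear combination, with non-negative coefficients, of operators
\[
\phi\longmapsto\sum_{i=0}^{K-1}(\phi\circ S_i-\phi),
\]
where the $S_i$ are invertible measure preserving maps with $S_{K-1}\circ\dots\circ S_0=\mathrm{id}$. Then every bounded $\phi\geq0$ satisfies
\[
\langle e^L\phi,\phi\rangle\geq\Big(\int\phi^{2/K}\,d\mu\Big)^K.
\]
\end{lemma}

\begin{proof}
Let $u_i,v_i$ be positive numbers indexed by $i\in\Z/K\Z$, and put
\[
h_i=u_iv_i,\qquad a_i=h_i^{1/K}\frac{u_{i+1}}{u_i},\qquad b_i=h_{i+1}^{1/K}\frac{v_i}{v_{i+1}}.
\]
Then $\prod a_i=\prod h_i^{1/K}$ and $b_i/a_i=(h_i/h_{i+1})^{1-1/K}$. With $\theta_i=1-i/(K-1)$ for $0\leq i<K$, this gives
\[
\prod_{i=0}^{K-1}a_i^{1-\theta_i}b_i^{\theta_i}
=\prod_{i=0}^{K-1}h_i^{1/K}\cdot h_0^{1-1/K}\prod_{i=1}^{K-1}h_i^{-1/K}=h_0 .
\]
By the inequality of arithmetic and geometric means, $h_0^{1/K}\leq\frac1K\sum_i((1-\theta_i)a_i+\theta_ib_i)$. Sum this over all cyclic shifts of the numbers $u_i,v_i$. Since the $\theta_i$ have mean $1/2$, we get
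\begin{equation}\label{eq:cyclic}
\sum_i\big(a_i+b_i-2h_i^{1/K}\big)\geq0 .
\end{equation}

By adding a small constant, we may assume that $\phi$ is bounded away from zero. The same then holds for $u=e^{tL}\phi$ and $v=e^{tL^*}\phi$, for $t\geq0$. The derivative of $\int(uv)^{1/K}d\mu$ in $t$ is a non-negative combination of the sums
\[
\sum_i\int(uv)^{1/K}\Big(\frac{u\circ S_i}{u}+\frac{v\circ S_i^{-1}}{v}-2\Big)d\mu .
\]
Put $x_0=x$ and $x_{i+1}=S_ix_i$, so that $x_K=x_0$. By invariance of $\mu$, the last sum is the integral over $x$ of the left side of \eqref{eq:cyclic} with $u_i=u(x_i)$ and $v_i=v(x_i)$. Thus $\int(uv)^{1/K}d\mu$ is non-decreasing. At $t=1/2$, Jensen's inequality gives
\[
\langle e^L\phi,\phi\rangle=\int uv\,d\mu\geq\Big(\int(uv)^{1/K}d\mu\Big)^K\geq\Big(\int\phi^{2/K}d\mu\Big)^K.\qedhere
\]
\end{proof}

\subsection{Averages along monomials}

\begin{proof}[Proof of Theorem \ref{thm:power}]
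Put $K=km$. If $K=1$ then $T_{f(n)}=\mathrm{id}$, so assume $K\geq2$. Replacing $T_r$ by $T_{r^g}$ and $a_j$ by $a_j/g$, where $g=\gcd(a_1,\dots,a_k)$, we may assume that $g=1$. The spectral measure $\sigma$ of $A$ is carried by characters with $\chi^{dm}=1$, and we consider only these. The average in the theorem equals $\int M_N\,d\sigma$, where
\[
M_N(\chi)=\prod_{j=1}^k\E_{n\in[N]}\chi(n)^{a_j}.
\]

\emph{Step 1: the limit.}
If $\chi\notin\M_0$, then some $\chi^{a_j}\notin\M_0$, and $M_N(\chi)\to0$. Suppose that $\chi$ pretends to be $n^{it}$. Write $z_p=\chi(p)p^{-it}$ and $\psi(z)=\sum_j(z^{a_j}-1)$. If $d=0$, then $\psi$ vanishes to second order at $1$. If $d\neq0$, then $t=0$ and the $z_p$ lie in a finite set. In both cases $dt=0$ and $|\psi(z_p)|\ll|z_p-1|^2$, so $\sum_p|\psi(z_p)|/p<\infty$.

Let $\Pi$ be the measure on $\Q^{>0}\times\R$ given by
\[
\Pi=\sum_p\sum_{j\geq1}\frac1{jp^j}\,\delta_{(p^j,\,-j\log p)}+\int_0^\infty\delta_{(1,-s)}\,\frac{e^{-s}}s\,ds .
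\]
Use Theorem \ref{thm:halasz}, \eqref{eq:euler} and the identity $(1+i\tau)^{-1}=\exp\int_0^\infty(e^{-i\tau s}-1)e^{-s}\,ds/s$. They give
\[
M_N(\chi)\longrightarrow M_\Pi(\chi):=\exp\int\psi\big(\chi(r)e^{its}\big)\,d\Pi(r,s),
\]
and the integral converges absolutely. By dominated convergence, the limit in the theorem exists and equals $\int_{\M_0}M_\Pi\,d\sigma$.

\emph{Step 2: projection onto $\M_0$.}
Apply Theorem \ref{thm:halasz} to $\chi(n)1_{(n,R!)=1}$. For every $\chi\in\M$ it gives
\[
1_{\M_0}(\chi)=\lim_{R\to\infty}\lim_{N\to\infty}\Big|\E_{N<n\leq(1+1/R)N,\ (n,R!)=1}\chi(n)\Big|^2 .
\]
So the spectral projection associated with $\M_0$ is a strong limit of averages of the operators $\phi\mapsto\phi\circ T_r$. The image $\phi$ of $1_A$ under this projection therefore satisfies $0\leq\phi\leq1$ and $\int\phi\,d\mu=\mu(A)$. Its spectral measure is the restriction of $\sigma$ to $\M_0$.

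For each $r$, the maps $T_{r^{a_1}},\dots,T_{r^{a_k}}$, repeated $m$ times, compose to the identity. Since $\phi^{2/K}\geq\phi$, Lemma \ref{lem:cycle} shows that
\begin{equation}\label{eq:finitejumps}
\int_{\M_0}\exp\Big(\int\psi(\chi(r))\,d\nu(r)\Big)d\sigma(\chi)\geq\mu(A)^K
\end{equation}
for every finitely supported finite measure $\nu$ on $\Q^{>0}$.

\emph{Step 3: approximation of $\Pi$.}
Choose $u\in[y,y^2]$ at random with density $1/(u\log y)$. For fixed $s$, Section \ref{sec:primes} gives $\PP(P(u+s)=p)\ll1/(p\log y)$. If $\chi$ pretends to be $n^{it}$, then $\sum_p|z_p-1|^2/p<\infty$, so $z_{P(u+s)}\to1$ in probability as $y\to\infty$. Consequently
\[
\chi\big(P(u+s)/P(u)\big)\longrightarrow e^{its}\quad\text{in probability.}
\]
Let $\Pi'$ be the restriction of $\Pi$ to the set where $1/R\leq|s|\leq R$. Let $\nu_y$ be the image of the product of $\Pi'$ and the law of $u$ under the map $(r,s,u)\mapsto rP(u+s)/P(u)$. Apply \eqref{eq:finitejumps} to $\nu_y$, let $y\to\infty$, and then let $R\to\infty$. All the exponentials have modulus at most $1$, so we obtain $\int_{\M_0}M_\Pi\,d\sigma\geq\mu(A)^K$.
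\end{proof}

\subsection{Systems with small averages}

\begin{proof}[Proof of Theorem \ref{thm:range}]
Theorem \ref{thm:power} shows that (2) implies (1). For the converse, let $q$ be a large integer.

Suppose that $f$ has degree $d\neq0$. Let $X=\Z/q\Z$ and $T_rx=x+\Omega_{\mathcal P}(r)$, with $\mathcal P$ of mass $q/(2|d|)$, and let $A$ be an arc of $\lceil q/3\rceil$ points. In the limit, $\Omega_{\mathcal P}(f(n))$ has mean $\pm q/2$ and variance $O_f(q)$. We have $C_1(r)=0$ whenever $q/3\leq|\Omega_{\mathcal P}(r)|\leq2q/3$. By Chebyshev's inequality, the average of $C_\ell(f(n))$ can be made $O_f(1/q)$, although $\mu(A)\geq1/3$.

Suppose that $\ell\geq2$. We use the idea of Behrend's construction \cite{Behrend}. Take $\mathcal P$ of mass $q/(4\sum_ja_j^2)$. Let $X=(\Z/q\Z)^{\mathcal P}$ and $T_rx=x+v(r)$, where $v(r)=(v_p(r))_{p\in\mathcal P}$. Put
\[
Q(x)=\frac1q\sum_{p\in\mathcal P}x_p^2\in\R/\Z,\qquad A=\{x:Q(x)\in[0,1/8)\}.
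\]
As $|\mathcal P|\to\infty$, the sum $\sum x_p^2$ becomes equidistributed modulo $q$, so we may assume $\mu(A)\geq1/9$. If $x,x+v,x+2v\in A$, then $2Q(v)=Q(x)-2Q(x+v)+Q(x+2v)$ is within $1/4$ of an integer. With probability tending to $1$, no prime of $\mathcal P$ divides $n_1\cdots n_k$ twice. In that case $2Q(v(f(n)))=\frac2q\sum_ja_j^2\Omega_{\mathcal P}(n_j)$, and in the limit this quantity has mean $1/2$ and variance $O_f(1/q)$. Again the average can be made $O_f(1/q)$.
\end{proof}

\begin{remark}\label{rem:sharp}
Consider the first example with $f(n)=n$ and $q=m$. A Poisson variable with mean $q/2$ leaves $[q/3,2q/3]$ with exponentially small probability. So for large $m$ the average can be made at most $\mu(A)^{cm}$, with $c>0$ absolute. For $f=n_1\cdots n_{k-1}/n_k^{k-1}$, take $q=k-1$ and $\mathcal P$ of mass $1/2$. Then $n_k$ acts trivially, and the same estimate gives an average at most $\mu(A)^{ck}$ for large $k$.
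\end{remark}

\subsection{Averages along subsemigroups}

\begin{proof}[Proof of Proposition \ref{prop:doubling}]
Sufficiency follows from the argument of \cite[Section 5]{DLMS}. By the theorem of Furstenberg and Katznelson \cite{FK}, there are $\delta>0$ and a finite set $F\subset G$ such that every $n\in G$ satisfies $C_\ell(an)>\delta$ for some $a\in F$. Hence
\[
\sum_{n\in G\cap[N]}C_\ell(n)\geq\frac{\delta}{|F|}\,\big|G\cap[1,N/\max F]\big| .
\]
Iterating the hypothesis shows that this is $\gg|G\cap[N]|$.

Conversely, suppose that $|G\cap[1,N_i/2]|=o(|G\cap[N_i]|)$ with $N_i\to\infty$. By Baire's theorem there is $t\in(0,1/10)$ such that $t\log N_i\to1/2$ modulo $1$ along a subsequence. Let $T_rx=x+t\log r$ on $\R/\Z$ and $A=[0,1/4)$. For large $i$ in the subsequence, $C_1$ vanishes on $(N_i/2,N_i]$, so the averages tend to zero.
\end{proof}

\section{The optimal constant for finite systems}\label{sec:finite}

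Theorem \ref{thm:finite} will follow from the next statement.

\begin{proposition}\label{prop:poisson}
Let $m$ be sufficiently large. Every compound Poisson variable $W$ on an abelian group $\Gamma$ of order $m$ satisfies $\PP(W=0)\geq\kappa_m$.
\end{proposition}

Throughout the section $m$ is large, $\nu$ is the jump measure of $W$, and $\beta$ is its total mass. Put $w_\beta(n)=e^{-\beta}\beta^n/n!$. For $1\leq n\ll m$, Stirling's formula gives
\[
w_\beta(n)=e^{-I(\beta,n)+O(\log m)},\qquad I(\beta,n)=\beta-n+n\log(n/\beta).
\]
Let $b=m!^{1/m}$, so that $m/e\leq b\leq m/e+O(\log m)$. We have
\begin{equation}\label{eq:kappa}
e^{-b}\leq\kappa_m\leq3e^{-b}\leq3e^{-m/e}.
\end{equation}
The upper bound comes from $\beta=b$. For the lower bound, use $w_\beta(0)\geq e^{-b}$ when $\beta\leq b$, and $w_\beta(m)\geq w_b(m)=e^{-b}$ when $b\leq\beta\leq m$. For $\beta\geq m$, note that the least probability of a residue class modulo $m$ under the Poisson law is non-decreasing in $\beta$. At $\beta=m$ it exceeds $e^{-m/6}$, since every class meets $[m/2,3m/2]$.

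\subsection{Few jumps}
In the critical range we use convexity of the Poisson weights, in the way that Hubbard \cite{Hubbard} used convexity of the potential for one-dimensional lattice gases.

\begin{lemma}\label{lem:few}
Proposition \ref{prop:poisson} holds when $\beta\leq0.7m$.
\end{lemma}

\begin{proof}
Since $\PP(W=0)\geq e^{-\beta}$, we may assume $\beta\geq m/3$. Consider the random walk from $0$ with step distribution $\nu/\beta$. Let $u_n$ be the probability that it is at $0$ at time $n$, and let $\tau_j$ be its $j$-th return time. Then $\tau_j\geq2$, Kac's lemma gives $\EE\tau_j\leq jm$, and
\begin{equation}\label{eq:renewal}
\PP(W=0)=\sum_{n\geq0}w_\beta(n)u_n=e^{-\beta}+\sum_{j\geq1}\EE w_\beta(\tau_j).
\end{equation}
Let $a=\PP(\tau_1\leq m^{0.1})$. We begin with two estimates.

\smallskip
(A) \emph{If $a\geq m^{-1.1}$, then $\PP(W=0)\gg m^{-1/2}e^{-\beta+\beta\sqrt a}$.}

Choose $z\in[\sqrt a,1]$ with $\sum_{n\leq m^{0.1}}\PP(\tau_1=n)z^{-n}=1$. Let $(v_n)$ be the renewal sequence of this probability distribution. Then $u_n\geq z^nv_n$, and the sum of $v_n$ over $[\beta z,\beta z+m^{0.1}]$ is at least $1$. As $\beta z\geq m^{0.45}/3$, on this interval we have $w_\beta(n)z^n=e^{-\beta+\beta z}w_{\beta z}(n)\gg m^{-1/2}e^{-\beta+\beta z}$.

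\smallskip
(B) \emph{If $M\geq\beta$ is an integer and $u_n\geq m^{-3}$ for some $n\in(m^{0.1},M]$, then $\PP(W=0)\geq\min\{e^{-m/5},m^{-3}w_\beta(M)\}$.}

If $n>\beta$, then $w_\beta(n)\geq w_\beta(M)$. Otherwise some multiple $jn$ lies in $[\beta/2,\beta]$. Then $u_{jn}\geq u_n^j=e^{-o(m)}$ and $I(\beta,jn)\leq\beta/6$.

\smallskip
Write $\beta=m/e+D$, and suppose first that $D\geq m^{0.4}$. Put $M=\lfloor m+D\rfloor$. The function $x\mapsto I(m/e+x,m+x)$ equals $m/e$ at $0$. Its derivative is $1-\lambda+\log\lambda$, where $\lambda=(m+x)/(m/e+x)\geq1.9$ on $[0,D]$, so the derivative is below $-1/4$. Hence $w_\beta(M)\geq e^{-m/e+D/5}$. By \eqref{eq:kappa}, we are done if (B) applies. If it does not, Markov's inequality gives
\[
a\geq1-\frac m{M+1}-\frac M{m^3}\geq\frac D{m+D}-\frac2{m^2}.
\]
For $m/e\leq\beta\leq0.7m$ one has $\beta^2\geq1.1\,D(m+D)$. So $\beta\sqrt a\geq1.04D$, and (A) completes this case.

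Now let $D<m^{0.4}$. If $a\geq m^{-1.1}$, we conclude by (A). If (B) applies with $M=\lfloor0.9m\rfloor$, we conclude because $I(\beta,0.9m)\leq I(m/3,0.9m)<0.33m$. We may therefore assume that
\begin{equation}\label{eq:late}
\PP(\tau_1\leq0.9m)\leq2m^{-1.1}.
\end{equation}
For $n\geq0.9m-1$ we have $w_\beta(n+1)\leq w_\beta(n)/2$, so $w_\beta$ is convex and decreasing there. Let $\Lambda_j$ be the affine function that agrees with $w_\beta$ at $jm$ and $jm+1$. Then
\begin{equation}\label{eq:tangent}
\Lambda_j(n)\leq w_\beta(n)\quad(n>0.9m),\qquad
\Lambda_j(n)\leq(m+1)w_\beta(m)\quad(n\geq0).
\end{equation}
Also $\EE\Lambda_j(\tau_j)\geq w_\beta(jm)$, because $\Lambda_j$ is decreasing and $\EE\tau_j\leq jm$.

Suppose that $\beta^m/m!\leq100$. For $2\leq n\leq0.9m$, unimodality gives
\[
w_\beta(n)\geq\min\{w_\beta(2),w_\beta(\lfloor0.9m\rfloor)\}\geq(m+1)w_\beta(m).
\]
So $w_\beta(n)\geq\Lambda_j(n)$ for all $n\geq2$, and \eqref{eq:renewal} gives $\PP(W=0)\geq\sum_{j\geq0}w_\beta(jm)\geq\kappa_m$.

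Suppose finally that $\beta>b':=100^{1/m}b$. By \eqref{eq:late} and \eqref{eq:tangent}, $\EE w_\beta(\tau_1)\geq w_\beta(m)/2$. Since $b'\leq b+2$, this is at least $w_{b'}(m)/2=50e^{-b'}>3e^{-b}\geq\kappa_m$.
\end{proof}

\subsection{Many jumps}
The next proof uses the method of atoms (see \cite{Ham}) and a count of zero-sum subsequences that goes back to Olson \cite{Olson}.

\begin{lemma}\label{lem:many}
If $\beta>0.7m$, then $\PP(W=0)\gg e^{-0.35m}$.
\end{lemma}

\begin{proof}
For $S\subset\Gamma$ let $\partial S=\sum_g\nu(g)|(S+g)\setminus S|$. This function is submodular, and it is invariant under translation and complementation. Among the non-empty proper subsets that minimize it, choose $H$ of least size, with $0\in H$. Then $|H|\leq m/2$. For $x\in H$, the sets $H\cap(H-x)$ and $H\cup(H-x)$ are non-empty and proper. By submodularity the first is again a minimizer, so $H-x=H$. Thus $H$ is a subgroup, and $\partial H=h\,\nu(\Gamma\setminus H)$ with $h=|H|$.

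Suppose that $\partial H<0.7m$. Then $h\geq2$, since $\partial\{0\}=\beta$. Given a finite sequence in $H$, mark terms one at a time for as long as some new term enlarges the set of subset sums of the marked terms. At most $h-1$ terms are marked, and their subset sums contain the subgroup generated by the other terms. So a uniformly random subsequence has sum zero with probability at least $2^{1-h}$. The jumps of $W$ in $H$ form a uniformly random subsequence of a Poisson process with twice the intensity. Forbidding all other jumps gives
\[
\PP(W=0)\geq e^{-0.7m/h}\,2^{1-h}.
\]
On $2\leq h\leq m/2$ the right side is smallest at an endpoint, where it is $\gg e^{-0.35m}$.

Suppose that $\partial H\geq0.7m$. Let $\pi_t$ be the compound Poisson law with jump measure $t\nu$, and let $y_k(t)$ be the sum of its $k$ smallest values. Thus $y_0=0$ and $y_m=1$. For $0<k<m$ and almost every $t$, with $S$ a set of $k$ points that attains $y_k(t)$,
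\[
y_k'=\sum_g\nu(g)\big(\pi_t(S-g)-\pi_t(S)\big)\geq0.7m\,(y_{k+1}-2y_k+y_{k-1}).
\]
Indeed, the last bracket is the gap between the $k$-th and $(k+1)$-th smallest values of $\pi_t$. Consider the walk on $\Z$ that starts at $1$ and jumps in each direction at rate $0.7m$. By the maximum principle, $y_1(1)$ is at least the probability that it reaches $m$ before $0$, and does so by time $1$. We count only paths with $j=\lfloor0.36m\rfloor$ steps down and $j+m$ steps up. The ballot theorem gives
\[
\PP(W=0)\geq y_1(1)\geq\frac m{m+2j}\,w_{0.7m}(j)\,w_{0.7m}(j+m)\geq e^{-0.35m},
\]
because $I(0.7,0.36)+I(0.7,1.36)<0.345$.
\end{proof}

Since $0.35<1/e$, the two lemmas prove Proposition \ref{prop:poisson}.

\subsection{Densities of kernels}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
An ergodic system with $m$ points has the form $T_rx=x+\Phi(r)$, where $\Phi$ is a homomorphism onto an abelian group of order $m$. We have
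\begin{equation}\label{eq:kernel}
C_\ell(n)\geq\mu(A)\,1_{\Phi(n)=0},
\end{equation}
with equality when $A$ is a point. As $C_\ell(n)$ depends only on $\Phi(n)$, the existence of the limit and the lower bound follow from Section \ref{sec:poisson} and Proposition \ref{prop:poisson}. For sharpness, take $\Phi=\Omega_{\mathcal P}\bmod m$ with $\mathcal P$ of arbitrary mass $\beta$.
\end{proof}

\begin{corollary}\label{cor:log}
Let $m$ be large and let $z$ be large in terms of $m$. Every homomorphism $\Phi$ from $\Q^{>0}$ to an abelian group of order $m$ satisfies
\[
\sum_{c\leq z,\ \Phi(c)=0}\frac1c\geq\frac{\kappa_m}{2m}\log z .
\]
\end{corollary}

\begin{proof}
Let $y=z^{1/m}$. Then $\PP(\Phi(c_y)=0)\geq\kappa_m$. By Mertens' estimates $\EE c_y^{1/\log y}\ll1$, so $\PP(c_y>z)\ll e^{-m}$, which is less than $\kappa_m/2$. It remains to use $\prod_{p\leq y}(1-1/p)^{-1}\geq\log y$.
\end{proof}

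\section{Bounds uniform in the length of the average}\label{sec:uniform}

When $\Phi$ depends on $N$, the primes of size $N^t$ matter. As in \cite{GS}, we pass to a continuous model. A \emph{composition} of $w>0$ with $k$ parts is a tuple of positive reals $(t_1,\dots,t_k)$ with sum $w$. Sets of compositions are measured by $dt_1\cdots dt_{k-1}$, and the composition with one part has measure $1$. In this section $\Gamma$ is an abelian group of order $m$ and $F\colon(0,1]\to\Gamma$ is measurable. The \emph{value} of a composition is $F(t_1)+\dots+F(t_k)$.

\begin{proposition}\label{prop:comp}
For $0<\epsilon\leq1/6$ there is $C=C(\epsilon)$ with the following property. For all $\Gamma$ and $F$ there is $k\leq(1+3\epsilon)m+C$ such that the compositions of $1$ with $k$ parts and value $0$ have measure at least $m^{-k}(\log3m)^{-Cm}$.
\end{proposition}

The idea is that each additional part provides one additional value, unless $F$ lies mostly in a subgroup.

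\subsection{Growth of the set of values}
The constants in the next three lemmas do not depend on $\Gamma$ or $F$.

\begin{lemma}\label{lem:rigid}
For $\delta,\eta>0$ and $R\geq1$ there is $\tau>0$ with the following property. Let $D\subset(0,R]$ have $|D|\geq\delta$, and let $Z(u)\subset\Gamma$ depend measurably on $u\in(0,R+1]$. Suppose that
\[
Z(u+t)=Z(u)+F(t)\quad\text{and}\quad\emptyset\neq Z(u)\neq\Gamma
\]
for all $(u,t)\in D\times(0,1]$ outside a set of measure $\tau$. Then some $Z(u)$ has a stabilizer $H\neq\Gamma$ such that $F(t)\in H$ outside a set of measure $\eta$.
\end{lemma}

\begin{proof}
Shrink $D$ so that it lies in an interval of length $1/4$, and so that for each $u\in D$ the exceptional $t$ have measure at most $\sqrt\tau$. For small $\tau$ we can keep $|D|\geq\delta_1:=\delta/(10R)$. If $u,u+d\in D$ with $d>0$, then
\begin{equation}\label{eq:cocycle}
Z(u+d)+F(t)=Z(u)+F(t+d)
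\end{equation}
for all $t\in(0,1-d]$ outside a set of measure $2\sqrt\tau$. So the sets $Z(u)$, $u\in D$, are translates of each other and have a common stabilizer $H\neq\Gamma$. From now on we read $F$ modulo $H$.

For $0<d<1$ let
\[
\omega(d)=\min_{c\in\Gamma/H}\big|\{t\in(0,1-d]:F(t+d)-F(t)\neq c\}\big| .
\]
This function is subadditive, and $\omega(d)\leq2\sqrt\tau$ for positive $d\in D-D$. Let $J=\lceil1/\delta_1\rceil$ and $d\leq1/4$. The sets $D+id/J!$ with $0\leq i\leq J$ lie in an interval of length $1/2$, so two of them meet. Thus $jd/J!\in D-D$ for some $1\leq j\leq J$, and $\omega(d)\leq\tau':=2J!\sqrt\tau$.

When $\tau'<1/10$, the minimizer $c(d)$ is unique, and $c(d+d')=c(d)+c(d')$ for $d+d'\leq1/4$. Hence $c(d)=m\,c(d/m)=0$. By \eqref{eq:cocycle}, $Z$ is constant on $D$. Moreover, for every $d<1$ we have $F(t+d)=F(t)$ outside a set of measure $4\tau'$. Integrating over $d$ shows that $F$ equals a constant $a$ outside a set of measure $8\tau'$.

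Choose $u\in D$ with $|D\cap(u,\infty)|\geq\delta_1/2$. For small $\tau$ there is $t>0$, not exceptional for $u$, with $u+t\in D$ and $F(t)=a$. Then $Z(u)=Z(u+t)=Z(u)+a$, so $a=0$.
\end{proof}

Let $\sigma_j(s)$ be the measure on $\Gamma$ that records the values of the compositions of $s$ into at most $j$ parts, each of size at most $1$. It vanishes unless $0<s\leq j$, it increases with $j$, and
\begin{equation}\label{eq:recursion}
\sigma_{j+1}(s)=\sigma_1(s)+\int_0^1\delta_{F(t)}*\sigma_j(s-t)\,dt .
\end{equation}

\begin{lemma}\label{lem:fine}
For $\eta>0$ and $j\in\N$ there is $\delta_j>0$ with the following property. Suppose that $|\{t:F(t)\notin H\}|>\eta$ for every proper subgroup $H$, and let $\emptyset\neq S\subset\Gamma$. Then there is a set of $s$ of measure at least $\delta_j$ on which
\[
e_j(s,Z):=\sigma_j(s)\big(\{x:S+x\not\subset Z\}\big)\geq\delta_j
\]
for all $Z\subset\Gamma$ with $|Z|<n_j:=\min\{|S|+j-1,m\}$.
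\end{lemma}

\begin{proof}
Let $D_j$ be the set of all $s$ with the stated property. We use induction, starting from $\delta_1=1$. If $n_j=m$, any $\delta_{j+1}\leq\delta_j$ works. Otherwise, suppose that the assertion for $j+1$ fails with $\delta_{j+1}=\delta'<\delta_j/2$, so that $|D_{j+1}|<\delta'$.

For $s\notin D_{j+1}$ choose measurably a set $Z(s)$ with $|Z(s)|\leq n_j$ and $e_{j+1}(s,Z(s))<\delta'$. By monotonicity and \eqref{eq:recursion},
\[
e_j(s,Z(s))<\delta',\qquad\int_0^1e_j\big(s-t,Z(s)-F(t)\big)\,dt<\delta' .
\]
By Markov's inequality, all $(u,t)\in D_j\times(0,1]$ outside a set of measure $O(j\delta'/\delta_j)$ satisfy $u,u+t\notin D_{j+1}$ and $e_j(u,Z(u+t)-F(t))<\delta_j/2$. For these pairs,
\[
e_j\big(u,Z(u)\cap(Z(u+t)-F(t))\big)<\delta_j .
\]
Since $u\in D_j$, the intersection has at least $n_j$ elements. Hence $Z(u+t)=Z(u)+F(t)$ and $|Z(u)|=n_j$. If $\delta'$ is small in terms of $j$, $\delta_j$ and $\eta$, Lemma \ref{lem:rigid} contradicts the hypothesis on $F$.
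\end{proof}

Inside a proper subgroup we can afford two parts for each new value, but we need better constants. We get them by self-correction, as in the linearity test of Blum, Luby and Rubinfeld \cite{BLR}.

\begin{lemma}\label{lem:crude}
There is an absolute constant $c_0\in(0,1/100)$ with the following property. Let $E\subset(0,1]$ have $|E|\geq1-c_0$, let $H$ be a proper subgroup of $\Gamma$, and put $\lambda=|\{t\in E:F(t)\notin H\}|$. Then the pairs $(t,t')$ with
\[
t,\ t',\ t+t'\in E,\qquad F(t)+F(t')-F(t+t')\notin H
\]
have measure at least $c_0\lambda$.
\end{lemma}

\begin{proof}
We may assume that these pairs have measure less than $c_0$. Then $F(t)+F(t')\equiv F(t+t')$ modulo $H$ on the triangle $t+t'\leq1$, outside a set of measure $4c_0$. Apply Lemma \ref{lem:rigid} to the function $F(t/2)$, with $D=(0,1]$ and $Z(u)=F(u/2)+H$. It shows that $F\in H$ on $(0,1/2]$, outside a set whose measure tends to $0$ with $c_0$. The congruence extends this to $(0,1]$. So for small $c_0$, the set $E'=\{t\in E:F(t)\in H\}$ has measure at least $0.98$.

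Let $s\in E\setminus E'$. If $s\leq1/2$, the $t'\leq1/2$ with $t',s+t'\in E'$ have measure at least $0.46$. If $s>1/2$, the same holds for the $t'\leq1/2$ with $t',s-t'\in E'$. The pairs $(s,t')$ and $(s-t',t')$ found in this way are as required, and their measure is at least $\lambda/5$.
\end{proof}

\subsection{Compositions with value zero}

\begin{proof}[Proof of Proposition \ref{prop:comp}]
We use induction on $m$. For $m=1$ take $k=1$. For $m\geq2$ put
\[
L=\frac{1-\epsilon}m,\qquad\eta=\min\Big\{\frac{c_0}2,\frac\epsilon{16}\Big\},\qquad h=\Big\lceil\frac2\epsilon\Big\rceil+1,\qquad m_1=\frac{2h}\epsilon .
\]
Let $F_L(t)=F(Lt)$, and for a subgroup $H$ let $\lambda(H)=|\{t\in(0,1]:F_L(t)\notin H\}|$.

Call $F$ \emph{spread} if $m\geq m_1$ and $\lambda(H)>\eta$ for every proper subgroup $H$. In this case put $H=\Gamma$. Otherwise start from a subgroup $H$ with $\lambda(H)\leq\eta$, chosen to be proper if $m\geq m_1$. For as long as possible, replace $H$ by a proper subgroup of $H$ that increases $\lambda$ by at most $\eta/\log_2m$. There are at most $\log_2m$ steps, so at the end
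\begin{equation}\label{eq:H}
\lambda(H)\leq2\eta,\qquad\lambda(H')-\lambda(H)>\eta/\log_2m\quad\text{for all subgroups }H'\subsetneq H.
\end{equation}
Let $E=F_L^{-1}(H)$.

\emph{Step 1: the case $H=\{0\}$.}
Take $k=\lceil m/(1-2\epsilon)\rceil\leq(1+3\epsilon)m+1$. Choose the partial sums $t_1+\dots+t_i$, $1\leq i<k$, one after another within $\epsilon/(4m)$ of $i/k$. Then all parts lie in $(0,L]$. Requiring them to lie in $LE$ removes measure at most $4\eta/m\leq\epsilon/(4m)$ from each choice, including the last, which fixes two parts. So the compositions of value $0$ have measure at least $(\epsilon/4m)^{k-1}$, which is enough. From now on $H\neq\{0\}$.

\emph{Step 2: random trials.}
A \emph{trial} produces a number $s$ and a list of at most $h$ compositions of $s$, all with parts in $E$. Let $B\subset H$ be the set of their values under $F_L$.

If $F$ is spread, choose $s$ uniformly in $(0,h]$ and make $h$ independent attempts. In each attempt, choose $j\in[h]$ and $t_1,\dots,t_{j-1}\in(0,1]$ uniformly, put $t_j=s-t_1-\dots-t_{j-1}$, and keep the composition if $t_j\in(0,1]$. Given $s$, an attempt is kept and has value $x$ with probability $\sigma_h(s)(\{x\})/h$, where $\sigma_h$ is formed from $F_L$. Let $\emptyset\neq S\subset\Gamma$. Apply Lemma \ref{lem:fine} at each attempt, with $Z$ the sum of $S$ and the set of values found so far. It follows that
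\[
|S+B|\geq\min\{|S|+h-1,m\}
\]
with probability at least $(\delta_h/h)^{h+1}$. In this case put $r=\lceil(m-1)/(h-1)\rceil$, and note that $hr\leq(1+\epsilon)m$.

If $F$ is not spread, choose $t,t'\in(0,1]$ uniformly and put $s=t+t'$. Keep the compositions $(t,t')$ and $(s)$ if $t,t',s\in E$, which has probability at least $1/4$. If $\emptyset\neq S\subsetneq H$, the stabilizer $H'$ of $S$ is a proper subgroup of $H$. We have $|S+B|>|S|$ as soon as the two values differ modulo $H'$. By Lemma \ref{lem:crude} and \eqref{eq:H}, this has probability at least $c_0\eta/\log_2m$. In this case put $r=|H|-1$.

In both cases, perform $r$ independent trials and start from $S=\{0\}$. For some $c=c(\epsilon)>0$ we get
\begin{equation}\label{eq:success}
\PP(B_1+\dots+B_r=H)\geq(c/\log3m)^m .
\end{equation}

\emph{Step 3: completing the composition.}
Suppose that the event in \eqref{eq:success} occurs. Multiply all parts by $L$, and let $w=1-L(s_1+\dots+s_r)$. The choice of $r$ ensures that $w>0$. We claim that for some $k'$ the compositions of $w$ with $k'$ parts and value in $H$ have measure at least
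\[
m^{-k'}(\log3m)^{-Cm/2}.
\]
If $H=\Gamma$, take $k'=1$. Otherwise $|H|\leq m/2$ and $w\geq1/2$. We then apply the induction hypothesis to $F(wt)$ in $\Gamma/H$, which gives $k'\leq(1+3\epsilon)m/|H|+C$. The claim follows because $w^{k'-1}|H|^{k'}\geq1$.

Take any such composition of $w$. Since $B_1+\dots+B_r=H$, we can select one composition from each trial so that the concatenation of all $r+1$ compositions has value $0$. It is a composition of $1$ with $k=J+k'$ parts, where $J$ is the number of parts that come from the trials. If $F$ is spread, then $k\leq(1+\epsilon)m+1$. If $F$ is not spread and $H=\Gamma$, then $k\leq2m\leq2m_1\leq C$. In the remaining case $2|H|\leq m$, and so
\[
k\leq2(|H|-1)+(1+3\epsilon)m/|H|+C\leq(1+3\epsilon)m+C .
\]

By the pigeonhole principle we may fix $k'$, the position of the selected composition in each list, and its number of parts. This loses a factor of at most $h^{2r}(2m+C)$. Before rescaling, a given composition of a trial, on the event that it is kept and has $j$ parts, has density at most $1$ on $(0,1]^j$. So the first $J$ parts have joint density at most $L^{-J}\leq(2m)^J$. Hence the compositions of $1$ with $k$ parts and value $0$ have measure at least
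\[
\frac{(c/\log3m)^m}{h^{2r}(2m+C)}\,(2m)^{-J}m^{-k'}(\log3m)^{-Cm/2}.
\]
As $r\leq m$ and $J\leq2m$, this is at least $m^{-k}(\log3m)^{-Cm}$ if $C$ is large in terms of $\epsilon$.
\end{proof}

\subsection{From compositions to integers}

\begin{proof}[Proof of Theorem \ref{thm:uniform} and Corollary \ref{cor:gs}]
Fix $0<\epsilon\leq1/6$, let $m$ be large, and let $\Phi\colon\Q^{>0}\to\Gamma$ be any homomorphism. With $C$ as in Proposition \ref{prop:comp}, put
\[
K=(1+3\epsilon)m+C,\qquad\Lambda=(\log3m)^{Cm},\qquad\theta=(2K^3e^m\Lambda)^{-1}.
\]
Let $N$ be large in terms of $m$ and $\epsilon$. Fix $c\leq N^{\theta/3}$ with $\Phi(c)=0$, and put $w_0=\log(N/c)$.

For each $w\in[w_0-1,w_0]$ apply Proposition \ref{prop:comp} to $F(t)=\Phi(P(wt))$. One value $k\leq K$ works for a set of $w$ of measure at least $1/K$. The compositions with a part smaller than $\theta$ have measure at most $k^3\theta/k!\leq m^{-k}/(2\Lambda)$, since $m^k/k!\leq e^m$. We discard them. The points $u=(wt_1,\dots,wt_k)$ that remain form a subset of $\R^k$ of measure
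\[
\gg w_0^{k-1}m^{-k}/(K\Lambda).
\]
Each of them gives an integer $n=cP(u_1)\cdots P(u_k)\leq N$ with $\Phi(n)=0$. We have $\prod u_i\leq(w_0/k)^k$ and $\sum u_i\geq w_0-1$. So by Section \ref{sec:primes}, the points that give one particular $n$ have measure at most
\[
k!\,e^{O(k)}(w_0/k)^ke^{-w_0}\leq e^{O(k)}w_0^k\,c/N .
\]
We therefore obtain at least $m^{-K}(\log m)^{-O_\epsilon(m)}N/(c\log N)$ distinct integers $n$.

All the primes $P(u_i)$ exceed $N^{\theta/3}$, so $n$ determines $c$. Summing over $c$ with Corollary \ref{cor:log} gives
\[
|\{n\in[N]:\Phi(n)=0\}|\geq m^{-(1+3\epsilon)m}(\log m)^{-O_\epsilon(m)}N .
\]
Since $\epsilon$ is arbitrary, this and \eqref{eq:kernel} prove the lower bound in Theorem \ref{thm:uniform}.

For sharpness we use the example from \cite{GS}. Let $\Phi(n)$ count, modulo $m$ and with multiplicity, the prime factors of $n$ that exceed $N^{1/m}$. An integer $n\leq N$ has fewer than $m$ such factors. So $\Phi(n)=0$ only if it has none, and this happens for $(\rho(m)+o(1))N$ integers.

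The lower bounds for $\gamma_m$ and $\gamma_m'$ follow from the last display and from Corollary \ref{cor:log} with \eqref{eq:kappa}. The upper bounds follow from this example and from the one in Theorem \ref{thm:finite}. Finally, given a prime $q$, take a character modulo $q$ of order $\gcd(m,q-1)$ and redefine its value at $q$ to be $1$. Every integer in its kernel is an $m$-th power modulo $q$.
\end{proof}

\section{Open questions}\label{sec:open}

The systems that rule out a uniform bound in Theorem \ref{thm:range} have unbounded exponent. We have not been able to extend part (2) of Theorem \ref{thm:power} to multiple correlations.

\begin{question}
Suppose that $T_n^m=\mathrm{id}$ for all $n$ and $\mu(A)>0$. Is $\liminf_N\E_{n\in[N]}C_\ell(n)$ bounded below by a positive function of $m$, $\ell$ and $\mu(A)$?
\end{question}

Remark \ref{rem:sharp} determines the best exponents only up to a constant factor, and the proof of Theorem \ref{thm:finite} needs $m$ to be large.

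\begin{question}
What are the optimal exponents in Theorem \ref{thm:power}? Does Theorem \ref{thm:finite} hold for every $m$?
\end{question}

The error term in our estimate for $\gamma_m$ is weak, because of the constants in Lemma \ref{lem:fine}.

\begin{question}
Is $\gamma_m=\rho(m)e^{O(m)}$?
\end{question}

\end{document}
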